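\documentclass[10pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{dsfont}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\numberwithin{equation}{section}

\newcommand{\cst}{\ensuremath{\mathrm{C}^*}}
\newcommand{\I}{\mathds{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\Cr}{\mathrm{C}_{\mathrm{r}}}
\newcommand{\ketbra}[2]{|#1\rangle\langle#2|}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}
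\DeclareMathOperator{\tr}{tr}

\title{Compact quantum groups, elementary ideals and Bessel's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Chirvasitu, Krajczok and So{\l}tan: if the \cst-algebra of a compact quantum group is an extension of a non-zero direct sum of elementary \cst-algebras by a commutative one, then it is finite-dimensional. The proof counts irreducible representations by means of the orthogonality relations and Bessel's inequality, and does not need the direct sum to be finite. We also prove directly their second main result, that a compact quantum group with a type-I \cst-algebra is co-amenable.
\end{abstract}

\maketitle

\section*{Introduction}

A compact group with an isolated point is finite, because all its points have the same positive Haar measure. For a compact quantum group $\bG$ the natural substitute for an isolated point is an \emph{elementary} ideal of $\C(\bG)$, i.e.\ one isomorphic to the compact operators on some Hilbert space. Many familiar quantum spaces have such ideals, and one expects this to prevent them from being quantum groups. There are, however, no translations with which to move the ideal around, so the classical argument does not carry over.

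So{\l}tan ruled out group structures on several quantum spaces in \cite{sol-wo,sol-when}, and the quantum disk was settled by Krajczok and So{\l}tan in \cite{disk}. Chirvasitu, Krajczok and So{\l}tan then treated all extensions of a non-zero finite direct sum of elementary \cst-algebras by a commutative algebra \cite[Theorem 3.5]{cks}. Their proof first establishes co-amenability, and disposes of finite-dimensional summands by a theorem on ergodic actions due to De Commer, Kasprzak, Skalski and So{\l}tan \cite[Theorem 3.4]{dkss}. In the remaining case it implements the modular and scaling groups by positive operators, shows that these commute using the Stone--von Neumann theorem, and uses Fredholm theory to force $\bG$ to be of Kac type, which is impossible. Later Krajczok and So{\l}tan proved that $L^\infty(\bG)$ never has a direct summand $\cB(H)$ with $\dim H=\infty$ \cite{factor}; together with \cite{dkss} this gives another route to the theorem.

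The proof in this note uses none of those results, and it has no division into cases. It consists of two inequalities involving the Haar state $h$ and the matrix elements $U^\alpha_{i,j}$ of irreducible representations. For a suitable rank-one projection $p$ in an elementary ideal we have $h(p)>0$ and
\[
\sum_{i,j}h\bigl(U^\alpha_{i,j}\,p\,U^{\alpha\,*}_{i,j}\bigr)\ge h(p)\quad\text{for each }\alpha,
\qquad\text{while}\qquad
\sum_{\alpha}\sum_{i,j}h\bigl(U^\alpha_{i,j}\,p\,U^{\alpha\,*}_{i,j}\bigr)\le\frac1{h(p)}.
\]
The first comes from the orthogonality relations and the second from Bessel's inequality. Hence there are at most $h(p)^{-2}$ classes $\alpha$. The idea of setting a bound that is uniform in $\alpha$ against a compactness property is already present, for convolution operators, in the proof of \cite[Theorem 3.4]{dkss}.

Section~\ref{se:prel} lists the textbook facts we rely on. Section~\ref{se:coam} contains a direct proof of the other main result of \cite{cks}, on co-amenability. The extension theorem is Theorem~\ref{th:main} in Section~\ref{se:ext}. Its proof depends only on \S\ref{subse:orth}, so the reader may skip Section~\ref{se:coam}. The same two inequalities also recover the theorem of \cite{factor} quoted above (Corollary~\ref{cor:diffuse}). What we offer as new is the method of proof, rather than the statements.

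Our reference for compact quantum groups is \cite[Chapter 1]{nt}. The algebra $\C(\bG)$ is not assumed to be reduced or universal, so $h$ need not be faithful on it. No separability is assumed. Ideals are closed and two-sided, and scalar products are linear on the right.

\section{Preliminaries}\label{se:prel}

\subsection{Orthogonality relations}\label{subse:orth}

Let $\Irr(\bG)$ be the set of equivalence classes of irreducible representations of $\bG$. For $\alpha\in\Irr(\bG)$ we fix a unitary representative $U^\alpha$, of dimension $n_\alpha<\infty$. The matrix elements of all the $U^\alpha$ span a dense unital $*$-subalgebra $\Pol(\bG)\subset\C(\bG)$. By Woronowicz's orthogonality relations (\cite{wor}, \cite[Theorem 1.4.3]{nt}) the orthonormal bases can be chosen so that
\begin{equation}\label{eq:orth}
h\bigl(U^{\beta\,*}_{k,l}\,U^\alpha_{i,j}\bigr)=\delta_{\alpha,\beta}\delta_{i,k}\delta_{j,l}\,\frac{1}{D_\alpha\rho_{\alpha,i}},
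\qquad
h\bigl(U^\alpha_{i,j}\,U^{\beta\,*}_{k,l}\bigr)=\delta_{\alpha,\beta}\delta_{i,k}\delta_{j,l}\,\frac{\rho_{\alpha,j}}{D_\alpha},
\end{equation}
where $\rho_{\alpha,1},\dotsc,\rho_{\alpha,n_\alpha}$ are strictly positive numbers and $D_\alpha=\sum_i\rho_{\alpha,i}=\sum_i\rho_{\alpha,i}^{-1}$. When $\alpha$ is fixed we drop it from the notation.

We will use two immediate consequences. First, the $U^\alpha_{i,j}$ are pairwise orthogonal for the form $(x,y)\mapsto h(x^*y)$, and
\begin{equation}\label{eq:norm}
0<h\bigl(U^{\alpha\,*}_{i,j}\,U^\alpha_{i,j}\bigr)=\frac1{D_\alpha\rho_{\alpha,i}}\le1.
\end{equation}
In particular $h$ is faithful on $\Pol(\bG)$. Second,
\begin{equation}\label{eq:kms}
h\bigl(U^\alpha_{i,j}\,b\bigr)=\rho_{\alpha,i}\,\rho_{\alpha,j}\,h\bigl(b\,U^\alpha_{i,j}\bigr),\qquad b\in\C(\bG).
\end{equation}
Indeed, for $b=U^{\beta\,*}_{k,l}$ this is a comparison of the two formulas in \eqref{eq:orth}, and such $b$ span a dense subspace.

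\subsection{The reduced algebra}\label{subse:red}

The image $\Cr(\bG)$ of $\C(\bG)$ in the GNS representation of $h$ contains a copy of $\Pol(\bG)$. It carries the comultiplication $\Delta\colon\Cr(\bG)\to\Cr(\bG)\otimes_{\min}\Cr(\bG)$ and the unitary antipode $R$, which is a linear $*$-anti-automorphism of $\Cr(\bG)$ (see \cite[Section 1.7]{nt}). On matrix elements
\[
\Delta(U_{i,j})=\sum_kU_{i,k}\otimes U_{k,j},\qquad R(U_{i,j})=(\rho_j/\rho_i)^{1/2}\,U_{j,i}^*.
\]
We call $\bG$ \emph{co-amenable} if the counit $\varepsilon\colon U^\alpha_{i,j}\mapsto\delta_{i,j}$ is bounded for the norm of $\Cr(\bG)$. In that case $h$ is faithful on $\C(\bG)$ \cite[Theorem 2.2]{bmt}.

\section{Co-amenability}\label{se:coam}

The goal of this section is the following result, which is \cite[Theorem 2.7]{cks}.

\begin{theorem}\label{th:coam}
If $\C(\bG)$ is of type I, then $\bG$ is co-amenable.
\end{theorem}

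As in \cite{cks}, it is deduced from a criterion of Caspers and Skalski \cite[Proposition 2.5]{cs}. The proofs of that criterion in \cite{cs,cks} pass through the Kac quotient of \cite[Appendix]{sol-bohr} and the scaling group. Instead we exhibit the counit as a vector state, by the classical device of tensoring a representation with its conjugate. (A logarithmic inequality in the numbers $\rho_{\alpha,i}$, akin to the one below, is also used in \cite{kr}.)

\begin{proposition}\label{pr:crit}
If there is a unital $*$-homomorphism $\pi\colon\Cr(\bG)\to M_n$ for some $n\ge1$, then $\bG$ is co-amenable.
\end{proposition}

\begin{proof}
Let $\tr$ be the normalized trace of $M_n$ and put $\zeta=n^{-1/2}\sum_re_r\otimes e_r\in\bC^n\otimes\bC^n$, so that $\langle\zeta,(a^{\top}\otimes b)\zeta\rangle=\tr(ab)$. The map $\pi'(x)=\pi(R(x))^{\top}$ is a unital $*$-homomorphism, and hence
\[
\varphi(x)=\bigl\langle\zeta,(\pi'\otimes\pi)(\Delta(x))\zeta\bigr\rangle
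\]
is a state on $\Cr(\bG)$. We show that it extends $\varepsilon$.

Fix $\alpha$ and set $t_{k,i}=\tr\pi(U_{k,i}^*U_{k,i})=\tr\pi(U_{k,i}U_{k,i}^*)\ge0$. As $U$ is unitary, each row and each column of $(t_{k,i})$ sums to $1$. Using $s\ge1+\log s$ we get
\[
\sum_i\varphi(U_{i,i})=\sum_{i,k}(\rho_k/\rho_i)^{1/2}\,t_{k,i}
\ge\sum_{i,k}\bigl(1+\tfrac12\log\rho_k-\tfrac12\log\rho_i\bigr)t_{k,i}=n_\alpha.
\]
The matrix $(\varphi(U_{i,j}))=(\mathrm{id}\otimes\varphi)(U)$ is thus an $n_\alpha\times n_\alpha$ contraction with trace at least $n_\alpha$. Its diagonal entries must then equal $1$, and consequently the other entries vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:coam}]
We follow \cite[Remark 2.9]{cks}. The quotient of $\Cr(\bG)$ by a maximal ideal is simple and unital, and is of type I because it is a quotient of $\C(\bG)$. The image of any irreducible representation of a type-I algebra contains the compact operators \cite[Section IV.1]{black}. Here the image is simple, so it equals the compact operators, and it is unital, so the representation is finite-dimensional. Now apply Proposition~\ref{pr:crit}.
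\end{proof}

\section{Extensions of $\bK(\cH)$ by $\C(X)$}\label{se:ext}

Let $\cH=\{H_\lambda\}_{\lambda\in\Lambda}$ be a non-empty family of non-zero Hilbert spaces, and let $\bK(\cH)$ be the $\mathrm{c}_0$-direct sum of the algebras $\cK(H_\lambda)$ of compact operators. We consider unital \cst-algebras $\cA$ for which there is an exact sequence
\begin{equation}\label{eq:ext}
0\longrightarrow\bK(\cH)\longrightarrow\cA\longrightarrow\C(X)\longrightarrow0
\end{equation}
with $X$ a compact Hausdorff space.

\begin{example}
The unitization of the compact operators, the Toeplitz algebra and the algebras of the non-quotient Podle\'s spheres are all of this form. See \cite[Examples 3.1--3.4]{cks} for these and further instances.
\end{example}

\begin{theorem}\label{th:main}
Let $\bG$ be a compact quantum group whose algebra $\cA=\C(\bG)$ admits an exact sequence \eqref{eq:ext}. Then $\cA$ is finite-dimensional.
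\end{theorem}

\begin{remark}
This contains \cite[Theorem 3.5]{cks}, where in addition $\Lambda$ is finite and $\dim H_\lambda\ge2$ for all $\lambda$.
\end{remark}

We prepare for the proof with the two inequalities announced in the Introduction. In both lemmas $\cA=\C(\bG)$ for an arbitrary compact quantum group $\bG$.

\begin{lemma}\label{le:lower}
For every positive $a\in\cA$ and every $\alpha\in\Irr(\bG)$,
\[
\sum_{i,j}h\bigl(U^\alpha_{i,j}\,a\,U^{\alpha\,*}_{i,j}\bigr)\ge h(a).
\]
\end{lemma}

\begin{proof}
The terms on the left are non-negative. Applying first \eqref{eq:norm}, and then \eqref{eq:kms} with $b=aU_{i,j}^*$, we obtain
\[
\sum_{i,j}h(U_{i,j}\,a\,U_{i,j}^*)
\ge\sum_{i,j}\frac{1}{D\rho_i}\,h(U_{i,j}\,a\,U_{i,j}^*)
=\sum_j\frac{\rho_j}{D}\,h\Bigl(a\sum_iU_{i,j}^*U_{i,j}\Bigr)=h(a),
\]
where the last step uses $\sum_iU_{i,j}^*U_{i,j}=\I$ and $\sum_j\rho_j=D$.
\end{proof}

\begin{lemma}\label{le:upper}
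Suppose that $\cA$ has an ideal $\cK(H)$ on which $h$ is not identically zero. Then there is a rank-one projection $p\in\cK(H)$ with $h(p)>0$ and
\[
\sum_{\alpha\in\Irr(\bG)}\sum_{i,j}h\bigl(U^\alpha_{i,j}\,p\,U^{\alpha\,*}_{i,j}\bigr)\le\frac1{h(p)}.
\]
\end{lemma}

\begin{proof}
On $\cK(H)$ we have $h=\Tr(d\,\cdot\,)$ for a non-zero positive trace-class operator $d$ with $\Tr d\le1$. Choose an orthonormal basis $(\xi_k)$ of $H$ with $d\xi_k=d_k\xi_k$, labelled so that $d_0>0$. Put
\[
p=\ketbra{\xi_0}{\xi_0},\qquad v_k=\ketbra{\xi_k}{\xi_0}.
\]
Then $h(v_k^*v_k)=h(p)=d_0$. Since $p$ commutes with $d$, we also have $h(py)=h(yp)$ for $y\in\cK(H)$.

Let $x\in\cA$. The element $xp$ lies in $\cK(H)$ and equals $(xp)p$, so $xp=\ketbra{\eta}{\xi_0}$ for some $\eta\in H$. Therefore
\[
h(v_k^*x)=h(pv_k^*x)=h(v_k^*xp)=d_0\langle\xi_k,\eta\rangle
\qquad\text{and}\qquad
h(xpx^*)=\langle\eta,d\eta\rangle=\sum_kd_k|\langle\xi_k,\eta\rangle|^2,
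\]
which together give
\begin{equation}\label{eq:expand}
h(xpx^*)=d_0^{-2}\sum_kd_k\,|h(v_k^*x)|^2.
\end{equation}
The $U^\alpha_{i,j}$ are pairwise orthogonal and, by \eqref{eq:norm}, of length at most $1$. Thus Bessel's inequality for the positive semi-definite form $(x,y)\mapsto h(x^*y)$ yields, for each $k$,
\[
\sum_{\alpha,i,j}\bigl|h(v_k^*U^\alpha_{i,j})\bigr|^2\le h(v_k^*v_k)=d_0.
\]
Summing \eqref{eq:expand} over all $x=U^\alpha_{i,j}$ we get at most $d_0^{-1}\sum_kd_k\le d_0^{-1}$.
\end{proof}

\begin{proposition}\label{pr:finite}
If $\cA=\C(\bG)$ has an elementary ideal on which $h$ is not identically zero, then $\cA$ is finite-dimensional.
\end{proposition}

\begin{proof}
Take $p$ from Lemma~\ref{le:upper}. By Lemma~\ref{le:lower} each $\alpha$ contributes at least $h(p)$ to a sum which is at most $h(p)^{-1}$, so $|\Irr(\bG)|\le h(p)^{-2}$. Hence the dense subspace $\Pol(\bG)\subset\cA$ is finite-dimensional, and so is $\cA$.
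\end{proof}

It remains to see that $h$ detects the ideal in \eqref{eq:ext}. For this we use an observation made for the Toeplitz algebra in \cite[Section 6]{sol-when} and \cite[Section 2.1]{disk}.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Each $\cK(H_\lambda)$ is an ideal of $\cA$, so by Proposition~\ref{pr:finite} we need only exclude the possibility that $h$ vanishes on all of them, and hence on $\bK(\cH)$. Suppose that it does. For $x,y\in\Pol(\bG)$ the commutator $z=xy-yx$ lies in $\bK(\cH)$, because the quotient is commutative. Thus $h(z^*z)=0$, and $z=0$ by faithfulness of $h$ on $\Pol(\bG)$. By density $\cA$ is commutative.

This is already absurd if some $\dim H_\lambda\ge2$. In any case it makes $\bG$ a classical compact group, whose Haar measure has full support, so $h$ cannot vanish on a non-zero ideal.
\end{proof}

We close with two further applications of the same inequalities. The first combines the theorem of \cite{factor} on type-I summands with the case of \cite[Theorem 3.4]{dkss} in which $\bG$ acts on itself.

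\begin{corollary}\label{cor:diffuse}
If $L^\infty(\bG)$ contains a minimal projection, then it is finite-dimensional.
\end{corollary}

\begin{proof}
The Haar state extends to a faithful normal state on $L^\infty(\bG)$, and \eqref{eq:kms} extends to all $b\in L^\infty(\bG)$ by $\sigma$-weak density. So Lemmas~\ref{le:lower} and~\ref{le:upper} hold, with the same proofs, for $\cA=L^\infty(\bG)$. The central support of a minimal projection cuts out a summand $\cB(H)$, and $\cK(H)$ is then a norm-closed ideal on which $h$ is non-zero. As before $\Irr(\bG)$ is finite, whence $L^\infty(\bG)=\Pol(\bG)$ is finite-dimensional.
\end{proof}

\begin{corollary}
If $\C(\bG)$ is of type I and has a non-zero elementary ideal, then it is finite-dimensional.
\end{corollary}

\begin{proof}
By Theorem~\ref{th:coam} and \S\ref{subse:red} the Haar state is faithful, so Proposition~\ref{pr:finite} applies.
\end{proof}

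\begin{remark}
The condition on $h$ in Proposition~\ref{pr:finite} cannot be omitted. If $\Gamma$ is an infinite discrete group with property (T), the Kazhdan projection spans a one-dimensional ideal in the full group \cst-algebra of $\Gamma$.
\end{remark}

\end{document}
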